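\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1. #2}\par\smallskip}

\title{Ricci curvature integrals, heat flows, and the round sphere:\\
a short proof of a theorem of Ma and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M^m,g)$ have the volume of the unit sphere, and let $\{Rc-(m-1)g\}_-$ be small in $L^p$ for
some $p>\frac m2$. Ma and Wang proved that the normalized Ricci flow deforms $g$ to a round metric,
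with a bi-H\"older distance estimate. We give a short proof, based on the heat equation and the
harmonic map heat flow. It needs neither Cheeger--Colding theory nor local entropy functionals.
\end{abstract}

\tableofcontents

\section{Introduction}

By Bishop's theorem, the unit sphere $S^m$ is the only closed manifold with $Rc\ge m-1$ and volume
$|S^m|$. This rigidity is stable. If the curvature bound is relaxed to $Rc\ge m-1-\delta$, the
manifold is still homeomorphic to $S^m$ (Perelman~\cite{Pe94}), Gromov--Hausdorff close to it
(Colding~\cite{Co}), and diffeomorphic to it (Cheeger--Colding~\cite{CC}). B.~Wang~\cite{Wa} showed
that the normalized Ricci flow then carries the metric to a round one.

Comparison geometry under integral Ricci bounds was developed by Petersen--Wei~\cite{PW},
Petersen--Sprouse~\cite{PS} and Aubry~\cite{Au}, among others. Ma and Wang extended the flow
theorem to this setting. Write $\{Rc-(m-1)g\}_-$ for the negative part of the lowest eigenvalue of
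$Rc-(m-1)g$.

\begin{theorem}[\textbf{Main Theorem}, Ma--Wang~\cite{MW}]\label{thm:main}
Given $m\ge3$ and $p>\frac m2$, there is $\delta_0(m,p)>0$ for which the following holds. Let
$0<\delta<\delta_0$, and let $(M^m,g)$ be a closed connected Riemannian manifold with
\begin{equation}\label{hyp}
\int_M\{Rc-(m-1)g\}_-^p\,dv<\delta,\qquad |M|_g=|S^m|.
\end{equation}
Then the normalized Ricci flow starting at $g$ exists for all time and converges exponentially to a
metric $g_\infty$ of constant sectional curvature $1$. Whenever $d_g(x,y)\le1$,
\begin{equation}\label{holder}
e^{-\psi}d_g^{1+\psi}(x,y)\le d_{g_\infty}(x,y)\le e^{\psi}d_g^{1-\psi}(x,y),
\end{equation}
where $\psi$ depends only on $m,p,\delta$ and tends to $0$ with $\delta$.
\end{theorem}

The following earlier result is an input in~\cite{MW}. Here it is a by-product.

\begin{corollary}[Petersen--Sprouse~\cite{PS}, Aubry~\cite{Au}]\label{cor:GH}
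Under \eqref{hyp} with $\delta$ small, $M$ is diffeomorphic to $S^m$, and
$d_{GH}((M,g),S^m)\to0$ as $\delta\to0$.
\end{corollary}

As observed in~\cite{MW}, examples of Aubry rule out $p=\frac m2$. Theorem~\ref{thm:main} is used in
the recent proof of Bray's conjecture by Jiang, Li and Wang~\cite{JLW}. Related results are Lee's
smoothing theorem under Kato bounds on the $1$-isotropic curvature~\cite{Lee}, and the
three-dimensional convergence theorem of Buzano and S.~Wang under an entropy bound~\cite{BW}. The
latter paper also shows that entropy alone does not control distances. We know of no proof of the
full Theorem~\ref{thm:main} other than that of~\cite{MW}.

We keep the outline of~\cite{Wa,MW}: bound the entropy, smooth the metric, control distances, and
recognize the sphere. The two hard steps are done differently.

\textbf{The first difficulty} is the entropy bound, which gives a uniform existence time.
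In~\cite{MW} one takes limits of minimizers of a local functional. This requires interior and
boundary estimates for the minimizers and Cheeger--Colding theory for integral curvature, and it is
followed by the pseudolocality theorem of~\cite{Wa}. We instead run the heat equation on $(M,g)$ and
integrate one differential inequality for the Fisher information.

\begin{theorem}\label{thm:entropy}
For each $\eta>0$ there is $\tau_0=\tau_0(m,p,\eta)>0$ such that, if \eqref{hyp} holds and
$0<\delta,\tau\le\tau_0$, then Perelman's entropy satisfies $\boldsymbol\mu(g,\tau)\ge-\eta$.
\end{theorem}

This bound is global, so the curvature estimate follows from a blow-up at a first bad time, with no
localization.

\textbf{The second difficulty} is to show that the smoothed metric is almost round. In~\cite{MW}
this rests on Corollary~\ref{cor:GH}, a space-time estimate for $\iint|R|$, and the continuous
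dependence of the flow on Gromov--Hausdorff perturbations of its initial metric, proved with the
Ricci--DeTurck flow. We only track the total volume. The scalar curvature forces $M$ to lose volume
at least as fast as the shrinking sphere. For the opposite bound we use the following map, built
from the kernel $\cos d(x,y)$.

\begin{theorem}\label{thm:map}
For each $\eta>0$, if \eqref{hyp} holds with $\delta<\delta(m,p,\eta)$, there is a smooth map
$\Phi:M\to S^m\subset\R^{m+1}$ with
\[
|d\Phi|^2\le m+\eta,\qquad |\langle\Phi(x),\Phi(y)\rangle-\cos d(x,y)|\le\eta\quad(x,y\in M).
\]
\end{theorem}

Under the harmonic map heat flow coupled to the Ricci flow, $\Phi$ stays surjective and its Jacobian
obeys a sharp bound. Hence $M$ cannot lose volume faster than the sphere. In the limit
$\delta\to0$ the two bounds agree, and Bishop's theorem finishes the argument. The coupled flow and
its energy density bound are taken from the work of Lee and Tam on Llarull's theorem~\cite{LT}.
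Other borrowed ideas are credited where they occur. Apart from classical facts, the only result we
quote about the condition \eqref{hyp} is Aubry's diameter bound.

Section~\ref{sec:pre} collects the tools. Section~\ref{sec:entropy} proves
Theorem~\ref{thm:entropy} and the curvature estimate. Section~\ref{sec:volume} proves
Theorem~\ref{thm:map} and the two volume bounds. Section~\ref{sec:dist} treats distances, and
Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

Throughout, $(M,g)$ satisfies \eqref{hyp} with $\delta$ small, and $g(t)$ is the unnormalized Ricci
flow with $g(0)=g$. We set
\[
\rho=\{Rc-(m-1)g\}_-,\qquad \gamma=1-\tfrac m{2p}>0,
\]
and $\omega_m$ is the volume of the unit ball of $\R^m$. Constants $C$ depend only on $m$ and $p$
unless indicated. A quantity is $o(1)$ if it tends to $0$ as $\delta\to0$, with auxiliary
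parameters fixed, uniformly in $(M,g)$ and in points of $M$. We write $\psi(\delta,s)$ for a
function, depending also on $m,p$, that tends to $0$ as $(\delta,s)\to(0,0)$.

For a smooth probability density $u>0$ put
\begin{gather*}
\cS(u)=-\int u\log u,\qquad \cI(u)=\int\frac{|\nabla u|^2}{u},\\
\cW(g,u,\tau)=\tau\Big(\cI(u)+\int Ru\Big)+\cS(u)-\frac m2\log(4\pi\tau)-m .
\end{gather*}
Then $\boldsymbol\mu(g,\tau)=\inf_u\cW(g,u,\tau)$. We quote the following results.

\begin{enumerate}
\item[(A)] (Aubry~\cite[Theorem 1.2]{Au}.) If $\fint\rho^p\le C^{-1}$, then
$\diam M\le\pi\big(1+C(\fint\rho^p)^{1/10}\big)$. Thus $\diam M\le\pi+o(1)$.

\item[(B)] (\cite{Ha82,Shi,CGT,Ha95}.) A closed Ricci flow continues while its curvature is bounded.
A curvature bound gives bounds on all $\nabla^kRm$ at later times, and from time $0$ on if they hold
initially. Consider pointed closed flows on $(0,T]$ with $|Rm|\le1/t$ and with a uniform lower bound
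on the volume of a $g(T)$-ball of fixed radius about the base point. They subconverge smoothly to a
complete flow on $(0,T]$.

\item[(C)] (Perelman~\cite[\S\S3, 9]{Pe02}; see also~\cite{Ni06}.) On a closed Ricci flow, let
$u=(4\pi\tau)^{-m/2}e^{-f}$ be a conjugate heat kernel based at time $T$, where $\tau=T-t$. Then
$\cW(g(t),u,\tau)\le0$ and
$\frac d{dt}\cW=2\tau\int|Rc+\nabla^2f-\frac{g}{2\tau}|^2u$.

\item[(D)] (Hamilton; see \cite[Lemma 8.3(b)]{Pe02}.) If $|Rm|\le K$ on $M$ at time $t$, then
$\frac d{dt}d_{g(t)}(x,y)\ge-C\sqrt K$ in the sense of Dini derivatives.

\item[(E)] (\cite{ES}; see \cite[\S\S2--3]{LT} for evolving domains.) The harmonic map heat flow
$\Phi_t:(M,g(t))\to S^m$ from a smooth map exists as long as $g(t)$ exists and $e=|d\Phi_t|^2$ stays
bounded. It satisfies
$(\partial_t-\Delta)e=-2|\nabla d\Phi_t|^2+2\big(e^2-|\Phi_t^*g_{S^m}|^2\big)$.

\item[(F)] (Tachibana~\cite{Ta}.) A closed Einstein manifold with positive curvature operator has
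constant sectional curvature.
\end{enumerate}

The next two lemmas are known~\cite{PW,PS,Au}. We include their proofs, which are short. Fix
$x\in M$ and let $r=d(x,\cdot)$. Off the cut locus define
\[
\iota_0=\Big(\Delta r-\frac{m-1}r\Big)_+,\qquad
\iota_1=\big(\Delta r-(m-1)\cot r\big)_+\quad(r<\pi).
\]
The singular part of $\Delta r$ is nonpositive. So, as distributions,
$\Delta r\le\frac{m-1}r+\iota_0$ on $M$ and $\Delta r\le(m-1)\cot r+\iota_1$ on $B(x,\pi)$.

\begin{lemma}\label{lem:lap}
We have $\|\iota_0\|_{L^{2p}(M)}\le C\delta^{1/2p}$, and
$\|\iota_1\|_{L^{2p}(B(x,L))}\le C(L)\delta^{1/2p}$ for $L<\pi$.
\end{lemma}

\begin{proof}
Let $(\iota,c)$ be $(\iota_0,1/r)$ or $(\iota_1,\cot r)$, and let $J$ be the polar volume density,
so that $J'/J=\Delta r$. Along a minimizing geodesic from $x$, the Riccati inequality gives
$\iota'+\frac{\iota^2}{m-1}+2c\iota\le\rho$, and $\iota(0)=0$. With $b=4p-m-1>0$ it follows that
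\[
(\iota^{2p-1}J)'+bc\,\iota^{2p-1}J+\frac{2p-m}{m-1}\,\iota^{2p}J\le(2p-1)\rho\,\iota^{2p-2}J .
\]
Let $\vartheta=1$ where $c\ge0$ and $\vartheta=\sin^br$ where $c<0$. Then $\vartheta'\le bc\vartheta$.
Multiply by $\vartheta$, integrate, and drop the nonnegative boundary term. H\"older's inequality
gives $\int\vartheta\iota^{2p}J\,dr\le C\int\rho^pJ\,dr$. Now integrate over all directions.
\end{proof}

\begin{lemma}\label{lem:vol}
Let $v(r)$ be the volume of a ball of radius $r$ in $S^m$. Uniformly in $r>0$,
\[
|B(x,r)|=(1+o(1))\,v(r)\le(1+o(1))\,\omega_mr^m.
\]
\end{lemma}

\begin{proof}
Put $V(r)=|B(x,r)|$. Let $(\bar v,\iota)$ be $(\omega_mr^m,\iota_0)$ on $(0,2\pi]$, or $(v,\iota_1)$
on $(0,L]$ with $L<\pi$. The function $\bar v/\bar v'$ is increasing, and the field
$(\bar v/\bar v')\nabla r$ has divergence at most $1+(\bar v/\bar v')\iota$. The divergence theorem
gives $(V/\bar v)'\le\bar v^{-1}\int_{B(x,r)}\iota$. By H\"older's inequality,
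\[
\big((V/\bar v)^{1/2p}\big)'\le\|\iota\|_{2p}\,\bar v^{-1/2p}.
\]
Since $m<2p$, the right side has integral $o(1)$. So both ratios $V/\bar v$, which tend to $1$ as
$r\to0$, are nonincreasing up to an error $o(1)$.

The Euclidean ratio and (A) give $V(L)\ge(L/\pi)^m|S^m|-o(1)$. The spherical ratio then gives
$(L/\pi)^m-o(1)\le V/v\le1+o(1)$ on $(0,L]$. For $r\ge L$ the lower bound persists, and
$V/v\le|S^m|/v(L)$. Finally let $L\to\pi$.
\end{proof}

Integrals of radial functions depend only on the volumes of balls. Hence, for each fixed continuous
$\varphi$,
\begin{equation}\label{rad1}
\fint_M\varphi(r)=\fint_{S^m}\varphi(r)+o(1).
\end{equation}
If $\varphi$ is Lipschitz and $\varphi,\varphi'$ decay exponentially, integration by parts and
dominated convergence give, uniformly in $M$ and $x$,
\begin{equation}\label{rad2}
s^{-m/2}\int_M\varphi(r/\sqrt s)\longrightarrow\int_{\R^m}\varphi(|z|)\,dz
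\qquad\text{as }(\delta,s)\to(0,0).
\end{equation}

\section{Estimate of the entropy functional}\label{sec:entropy}

Let $P_s=e^{s\Delta}$ be the heat semigroup of the fixed metric $g$, with kernel $H_s$. We first
compare $H_s$ with a Gaussian, following Cheeger--Yau~\cite{CY} and Dai--Wei~\cite{DW}.

\begin{lemma}\label{lem:heat}
There is $s_0=s_0(m,p)\in(0,1]$ such that, for $0<s\le s_0$ and $x\in M$,
\[
H_s\le s^{-m/2},\qquad \cS(H_s(x,\cdot))\ge\frac m2\log(4\pi es)-\psi(\delta,s).
\]
\end{lemma}

\begin{proof}
Let $G_s=(4\pi s)^{-m/2}e^{-r^2/4s}$. As distributions,
$(\partial_s-\Delta)G_s\le\frac r{2s}G_s\iota_0$. For smooth $0\le\chi\le1$, differentiate
$\int G_\sigma P_{s-\sigma}\chi$ in $\sigma$ and integrate over $(0,s)$. By H\"older's inequality
and Lemmas~\ref{lem:lap} and~\ref{lem:vol},
\[
\int(G_s-H_s(x,\cdot))\chi\le\int_0^s\!\!\int\frac r{2\sigma}G_\sigma\iota_0\,dv\,d\sigma
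\le C\delta^{1/2p}\int_0^s\sigma^{-\frac12-\frac m{4p}}\,d\sigma\le C\delta^{1/2p}s^{\gamma/2}.
\]
This bounds $\int(G_s-H_s(x,\cdot))_+$. Since $\int H_s(x,\cdot)=1$, and $\int G_s\to1$ by
\eqref{rad2}, we get
\begin{equation}\label{L1}
\|H_s(x,\cdot)-G_s\|_1\le\psi(\delta,s).
\end{equation}

Choose $s_0$ so that, for small $\delta$, the right side is at most $2^{-1-m/2}$ when $s\le s_0$.
The number $A=\sup_{s\le s_0}s^{m/2}\max H_s$ is finite because $M$ is closed. By the semigroup
property and \eqref{L1},
\[
H_s(x,y)=\int H_{s/2}(x,z)H_{s/2}(z,y)\,dv_z\le(2\pi s)^{-m/2}+2^{-1-m/2}\max H_{s/2}.
\]
Thus $A\le(2\pi)^{-m/2}+A/2$, and so $A\le1$.

For $n\ge1$ the function $\eta_n(z)=z\min\{n,-\log z\}$ is $n$-Lipschitz on $[0,1]$. Therefore
\[
\cS(H_s(x,\cdot))-\frac m2\log s\ge s^{-m/2}\int\eta_n\big(s^{m/2}H_s(x,\cdot)\big)
\ge s^{-m/2}\int\eta_n\big(s^{m/2}G_s\big)-n\psi(\delta,s).
\]
Let $(\delta,s)\to0$, using \eqref{rad2}, and then let $n\to\infty$. The right side tends to the
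entropy of the Euclidean heat kernel at time $1$, which is $\frac m2\log(4\pi e)$.
\end{proof}

The next proof adapts the heat flow proof of the sharp Euclidean logarithmic Sobolev inequality
(see~\cite{Vi}, and~\cite{Ni04} for $Rc\ge0$). The negative curvature is absorbed by a weight, as in
the Li--Yau estimates of Zhang--Zhu~\cite{ZZ} and Carron~\cite{Ca}.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $u>0$ be a smooth probability density. Put $u_s=P_su$, $I(s)=\cI(u_s)$, $I_0=I(0)$, and
$\kappa=\delta^{1/2p}\le\frac12$.

\step{1}{The weight, and the scalar curvature term.}
Solve $\partial_s\phi=\Delta\phi+\kappa^{-1}\rho\phi$ with $\phi(0)=1$. The solution is classical,
since $\rho$ is Lipschitz. Lemma~\ref{lem:heat} gives $P_s\rho\le\kappa^2s^{-m/2p}$. So Duhamel's
formula yields $1\le\phi(s)\le1+C\kappa s^\gamma\sup_{M\times[0,s]}\phi$, and hence
\begin{equation}\label{weight}
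1\le\phi(s)\le1+C\kappa s^\gamma\le2\qquad(s\le s_0).
\end{equation}
Let $\lambda$ be the top eigenvalue of $\Delta+\kappa^{-1}\rho$. Pairing $\phi(s_0)$ with the
positive eigenfunction gives $e^{\lambda s_0}\le2$, so $\lambda\le C$. Testing with $\sqrt u$ gives
$\kappa^{-1}\int\rho u\le I_0/4+C$. Since $R\ge-m\rho$,
\begin{equation}\label{Ru}
\int Ru\ge-C\kappa(I_0+1).
\end{equation}

\step{2}{Decay of the Fisher information.}
By Bochner's formula, $q=|\nabla u_s|^2/u_s$ satisfies
\[
(\partial_s-\Delta)q=-2u_s\big(|\nabla^2\log u_s|^2+Rc(\nabla\log u_s,\nabla\log u_s)\big)
\le2\rho q-\frac2mu_s(\Delta\log u_s)^2 .
\]
Also $\int u_s\Delta\log u_s=-I(s)$, so $\int u_s(\Delta\log u_s)^2\ge I(s)^2$. Fix $s_1\le s_0$ and
put $\theta=1+C\kappa s_1^\gamma$ and $Y(s)=\int\phi(s_1-s)\,q(s)$. Then $I\le Y\le\theta I$ by
\eqref{weight}. As $\kappa^{-1}\ge2$,
\[
Y'\le-\frac2mI^2\le-\frac2{m\theta^2}Y^2 .
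\]
Integration gives
\[
I(s_1)\le\frac{\theta^2I_0}{1+2s_1I_0/m}\le\frac{I_0}{1+2s_1I_0/m}+C\kappa s_1^{\gamma-1}.
\]

\step{3}{Conclusion.}
We have $\frac d{ds}\cS(u_s)=I(s)$. By concavity, $\cS(u_s)\ge\inf_x\cS(H_s(x,\cdot))$. So Step 2
and Lemma~\ref{lem:heat} give, for $s\le s_0$,
\[
\cS(u)\ge\frac m2\log\frac{4\pi es}{1+2sI_0/m}-\psi(\delta,s).
\]
Take $s=\sqrt\tau$ and $X=2\tau I_0/m+\sqrt\tau$. Together with \eqref{Ru} this gives
\[
\cW(g,u,\tau)\ge\frac m2\big((1-C\kappa)X-1-\log X\big)-\psi(\delta,\tau)
\ge\frac m2\log(1-C\kappa)-\psi(\delta,\tau).\qedhere
\]
\end{proof}

We now derive the curvature estimate by the standard blow-up argument of Perelman~\cite[\S10]{Pe02}
and Hein--Naber~\cite{HN}.

\begin{proposition}\label{prop:curv}
For each $\epsilon\in(0,1)$ there are $t_\epsilon\in(0,\epsilon]$ and $\delta_\epsilon>0$, depending
only on $m,p,\epsilon$, with the following property. If $\delta<\delta_\epsilon$, then $g(t)$ exists
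on $[0,t_\epsilon]$, and for all $x\in M$ and $0<t\le t_\epsilon$,
\begin{equation}\label{curv}
t|Rm|(x,t)<\epsilon,\qquad |B_{g(t)}(x,2\sqrt t)|_{g(t)}>(1-\epsilon)\,\omega_m(2\sqrt t)^m .
\end{equation}
\end{proposition}

\begin{proof}
On each flow, \eqref{curv} holds for small $t$, and the flow continues while it holds. So if the
proposition fails, there are flows $g_i$ with $\delta_i\to0$ and first times $t_i\to0$ at which one
of the two inequalities becomes an equality, at a point $x_i$. Rescale so that $t_i=1$. By (B), a
subsequence converges to a complete flow $(N,h(t),x_\infty)$, $t\in(0,1]$, with $|Rm|\le\epsilon/t$.
The same equality holds at $(x_\infty,1)$. We reach a contradiction by showing that $h(1)$ is
Euclidean.

Let $u_i=(4\pi\tau)^{-m/2}e^{-f_i}$, $\tau=1-t$, be the conjugate heat kernel based at $(x_i,1)$.
By (C), Theorem~\ref{thm:entropy} and the scale invariance of $\boldsymbol\mu$,
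\[
\int_0^1\!\!\int2\tau\Big|Rc+\nabla^2f_i-\frac{g_i}{2\tau}\Big|^2u_i\,dv\,dt
\le-\boldsymbol\mu(g_i(0),1)\longrightarrow0 .
\]
The $u_i$ have unit mass. By interior parabolic estimates they subconverge smoothly on
$N\times(0,1)$ to a conjugate heat solution $u\ge0$. Take a cutoff $\chi$ on $N$ equal to $1$ near
$x_\infty$, and transplant it to the approximating manifolds. Then
$\frac d{dt}\int\chi u_i=\int u_i\Delta\chi$ is uniformly bounded for $t\ge\frac12$, and
$\int\chi u_i\to1$ as $t\to1$. So $u(\cdot,t)\not\equiv0$ for $t$ near $1$, and $u>0$ by the strong
maximum principle. Hence $f_i\to f$ smoothly, with
\[
Rc+\nabla^2f=\frac h{2\tau},\qquad\text{and so}\qquad
\partial_t(h/\tau)=\mathcal L_{\nabla f}(h/\tau).
\]
On compact time intervals $\nabla^2f$ is bounded, so $\nabla f$ grows at most linearly and generates
a flow. The metrics $h(t)/\tau$ are therefore all isometric, and $\tau\sup_N|Rm|$ is constant in
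$t$. It tends to $0$ as $t\to1$, so $h$ is flat. Finally, $f$ is strictly convex, so $N$ has no
closed geodesic. Thus $(N,h(1))=\R^m$.
\end{proof}

\section{Estimate of volume and scalar curvature integral}\label{sec:volume}

In this section $t\le\frac1{4(m-1)}$ lies in the existence interval of $g(t)$. The shrinking sphere
is $a(t)g_{S^m}$, with scalar curvature $R_*(t)$, where
\[
a(t)=1-2(m-1)t,\qquad R_*(t)=m(m-1)/a(t).
\]
We begin with the upper bound on volume. It is a global version of the $L^p$ estimate
in~\cite[\S4]{MW}, and needs no cutoff functions.

\begin{lemma}\label{lem:upper}
We have $\int_M(R_*-R)_+^p\,dv_{g(t)}\le C\delta$. For every open set $\Omega\subset M$,
\begin{equation}\label{upper}
|\Omega|_{g(t)}^{1/p}\le|\Omega|_g^{1/p}+C\delta^{1/p}t .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=(R_*-R)_+$, so that $\xi\le m\rho$ at $t=0$. Where $\xi>0$,
\[
(\partial_t-\Delta)\xi\le\frac2m(R_*^2-R^2)=\frac2m(2R_*\xi-\xi^2),\qquad
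\partial_t\,dv=(\xi-R_*)\,dv .
\]
The Laplacian contributes a nonpositive term to $\frac d{dt}\int\xi^p$. Since $p>\frac m2$,
\[
\frac d{dt}\int\xi^p\le\Big(\frac{4p}m-1\Big)R_*\int\xi^p-\Big(\frac{2p}m-1\Big)\int\xi^{p+1}
\le C\int\xi^p .
\]
This proves the first claim. The second follows from
$\frac d{dt}|\Omega|\le\int_\Omega\xi\le C\delta^{1/p}|\Omega|^{1-1/p}$.
\end{proof}

For the lower bound we construct the map $\Phi$. That $\cos d(x,\cdot)$ is almost an eigenfunction
is central to Colding's work~\cite{Co}, and Petersen~\cite{Pet} mapped $M$ to the sphere by
Laplace eigenfunctions. Our argument imitates the embedding of harmonic manifolds by a radial
reproducing kernel~\cite[Chapter 6]{Be}. Compare also the heat kernel approach of
Carron--Tewodrose~\cite{CT} to the Euclidean case.

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Put $f_x=\cos\min\{d(x,\cdot),\pi\}$. Then $|\nabla f_x|^2=1-f_x^2$ almost everywhere. By
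\eqref{rad1}, $\fint f_x=o(1)$ and $\fint f_x^2=\frac1{m+1}+o(1)$.

\step{1}{For all Lipschitz functions $\chi$,}
\begin{equation}\label{eigen}
\Big|\fint\langle\nabla f_x,\nabla\chi\rangle-m\fint f_x\chi\Big|\le o(1)\,\|\chi\|_\infty .
\end{equation}
Fix $L\in(\frac\pi2,\pi)$. The distribution $\nu=\Delta f_x+mf_x$ satisfies $\nu\ge-\iota_1$ on
$B(x,L)$, and $\nu\ge-C-\iota_0$ elsewhere. So it is a signed measure. By Lemmas~\ref{lem:lap}
and~\ref{lem:vol}, its negative part has mass at most $C(|S^m|-v(L))+o(1)$. Letting $L\to\pi$, this
mass is $o(1)$. Also $\nu(M)=m\int f_x=o(1)$. Hence $|\nu|(M)=o(1)$, which is \eqref{eigen}.

\step{2}{For all $x,y\in M$,}
\begin{equation}\label{repro}
(m+1)\fint f_xf_y=f_y(x)+o(1).
\end{equation}
Put $w=1+f_x$ and $A_k=\fint w^kf_y$, and fix $k\ge2$. Apply \eqref{eigen} to $f_y$ with $\chi=w^k$,
and to $f_x$ with $\chi=kw^{k-1}f_y$. Since $|\nabla w|^2=w(2-w)$, we obtain
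\begin{align*}
\fint\langle\nabla f_y,\nabla w^k\rangle&=mA_k+o(1),\\
\fint\langle\nabla f_y,\nabla w^k\rangle+k(k-1)(2A_{k-1}-A_k)&=mk(A_k-A_{k-1})+o(1).
\end{align*}
Subtracting, $(k-1)(k+m)A_k=k(2k+m-2)A_{k-1}+o(1)$. The numbers $c_k=\fint_{S^m}(1+\cos r)^k$
satisfy $c_1=1$ and $(k+m-1)c_k=(2k+m-2)c_{k-1}$. The recursion for $A_k/c_k$ therefore telescopes:
\[
\frac{A_k}{c_k}=\frac{k(m+1)}{k+m}A_1+o(1)=\frac{k(m+1)}{k+m}\fint f_xf_y+o(1).
\]
On the other hand, $f_y$ is $1$-Lipschitz, so \eqref{rad1} gives
\[
\Big|\frac{A_k}{c_k}-f_y(x)\Big|\le\frac1{c_k}\fint_{S^m}r\,(1+\cos r)^k+o(1).
\]
The first term on the right tends to $0$ as $k\to\infty$. Letting $\delta\to0$ and then $k\to\infty$
proves \eqref{repro}.

\step{3}{Construction of $\Phi$.}
Let $T$ be the operator on $L^2(M,dv/|M|)$ with symmetric kernel $K(x,y)=(m+1)f_x(y)$, and let $K_n$
be the kernel of $T^n$. By \eqref{repro}, $K_2=K+o(1)$ uniformly, and hence $K_3=K+o(1)$. Take an
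orthonormal basis $e_j$ of eigenfunctions of $T$, with eigenvalues $\lambda_j$. Then
\[
\sum_j\lambda_j^2=\fint K_2(x,x)=m+1+o(1),\qquad
\sum_j\lambda_j^2(1-\lambda_j)^2=\|K_2-K\|_{L^2}^2=o(1).
\]
So the squares of the eigenvalues $\le\frac12$ have sum $o(1)$, and every other eigenvalue is
$1+o(1)$. There are thus exactly $m+1$ of the latter, say $\lambda_0,\dots,\lambda_m$.

Put $F_j(x)=\fint K(x,\cdot)e_j$ and $F=(m+1)^{-1/2}(F_0,\dots,F_m)$. By Parseval's identity,
$\sum_jF_j(x)^2=K_2(x,x)\le C$ and $K_3(x,y)=\sum_j\lambda_jF_j(x)F_j(y)$. Using also (A), we get
\[
\langle F(x),F(y)\rangle=\frac{K_3(x,y)}{m+1}+o(1)=\cos d(x,y)+o(1).
\]
In particular $|F|=1+o(1)$. The map $F$ is Lipschitz. For each $x$ and almost every $y$, the function
$K(\cdot,y)$ is differentiable at $x$, so we may differentiate under the integral. Bessel's
inequality gives
\[
|dF|^2(x)\le\frac1{m+1}\fint|\nabla_xK(x,y)|^2\,dv_y=(m+1)\fint(1-f_x^2)=m+o(1).
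\]
Replace $F$ by $P_\sigma F$, with $\sigma>0$ sufficiently small depending on $g$. This makes $F$
smooth and preserves these estimates. Then $\Phi=F/|F|$ has the required properties.
\end{proof}

From now on $\Phi$ denotes this map, for which $\eta=o(1)$.

\begin{lemma}\label{lem:lower}
If $\Phi$ is not null-homotopic, then $|M|_{g(t)}\ge(a(t)-o(1))^{m/2}|S^m|$.
\end{lemma}

\begin{proof}
Evolve $\Phi$ as in (E). Since $|\Phi_t^*g_{S^m}|^2\ge e^2/m$, we have
$(\partial_t-\Delta)e\le\frac{2(m-1)}me^2$. The maximum principle gives $e\le m/(a(t)-o(1))$, so
$\Phi_t$ exists as long as $g(t)$ does. It is homotopic to $\Phi$, hence surjective. Its Jacobian is
at most $(e/m)^{m/2}$, and the area formula gives the claim.
\end{proof}

\section{Distance distortion}\label{sec:dist}

Write $d_t$ and $B_t$ for the distance and the balls of $g(t)$. Distances cannot shrink much, by
(D). They cannot grow much because volumes do not, an idea used in~\cite{TW,Wa}. Here two disjoint
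balls suffice.

\begin{proposition}\label{prop:dist}
Let $\epsilon>0$ be small depending on $m,p$, and let $\delta$ be small depending on
$m,p,\epsilon$. Then for $0<t\le t_\epsilon$ and $x\ne y$,
\begin{equation}\label{dist}
\Big|\log\frac{d_t(x,y)}{d_0(x,y)}\Big|\le
C\epsilon^{1/2m}\Big(1+\log_+\frac{\sqrt t}{d_0(x,y)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
We use three estimates:
\begin{align}
d_0&\le d_t+C\sqrt{\epsilon t},\label{d1}\\
|B_t(z,r)|_{g(t)}&\ge(1-C\epsilon)\,\omega_mr^m&&(r\le2\sqrt t),\label{d2}\\
|B_0(z,r)|_{g(t)}&\le\omega_mr^m+\epsilon t^{m/2}&&(r\le3\sqrt t).\label{d3}
\end{align}
The first follows from \eqref{curv} and (D), and the second from \eqref{curv} and Bishop--Gromov.
For the third, divide \eqref{upper} by $t^{m/2p}$ and apply Lemma~\ref{lem:vol}. The error term
becomes $C\delta^{1/p}t^\gamma=o(1)$.

Suppose that $\ell=d_0(x,y)\le\sqrt t$ and $d_t(x,y)\ge\ell+2b$, where $0<b\le\sqrt t$. The balls
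$B_t(x,\ell+b)$ and $B_t(y,b)$ are disjoint. By \eqref{d1}, both lie in
$B_0(x,\ell+b+C\sqrt{\epsilon t})$. So \eqref{d2} and \eqref{d3} give
\[
(1-C\epsilon)\big((\ell+b)^m+b^m\big)\le(\ell+b+C\sqrt{\epsilon t})^m+C\epsilon t^{m/2},
\]
whence $b\le C\epsilon^{1/2m}\sqrt t$. As $\epsilon$ is small, it follows that
$d_t\le d_0+C\epsilon^{1/2m}\sqrt t$ whenever $d_0\le\sqrt t$.

If $d_0(x,y)\ge\sqrt t$, cut a minimizing $g$-geodesic into at most $2d_0/\sqrt t$ pieces of length
at most $\sqrt t$. With \eqref{d1} this gives $|d_t-d_0|\le C\epsilon^{1/2m}d_0$, and \eqref{dist}
follows. If $d_0(x,y)<\sqrt t$, apply the previous case at time $t'=d_0(x,y)^2$. Then use
$|\log(d_t/d_{t'})|\le C\epsilon\log(t/t')$, which follows from \eqref{curv}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We need two classical facts, which we prove in the form required. The first, going back to
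Eilenberg~\cite{Ei}, will verify the hypothesis of Lemma~\ref{lem:lower}.

\begin{lemma}\label{lem:top}
For every closed connected Riemannian manifold $N^m$ there is $\zeta>0$ such that a continuous map
$\Psi:N\to S^m$ whose fibres have diameter less than $\zeta$ is not null-homotopic.
\end{lemma}

\begin{proof}
Embed $N$ in some $\R^n$ by a $1$-Lipschitz map. Choose $\zeta$ so that the open
$\zeta$-neighbourhood $N_\zeta$ admits a retraction $\Pi$ onto $N$. By compactness, $\Psi(N)$ is
covered by finitely many open sets $U_j$ whose preimages are nonempty and have diameter less than
$\zeta$. Pick $x_j\in\Psi^{-1}(U_j)$ and a subordinate partition of unity $\beta_j$ on
$\bigcup U_j$. Then $\chi=\sum\beta_jx_j$ satisfies $|\chi(\Psi(x))-x|<\zeta$.

So $U=\chi^{-1}(N_\zeta)$ is an open neighbourhood of $\Psi(N)$, and $\Pi\circ\chi\circ\Psi$ is
homotopic to the identity of $N$. Therefore $\Psi_*[N]\ne0$ in $H_m(U;\mathbb Z_2)$. This group
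vanishes for proper open subsets of $S^m$. Hence $U=S^m$, and $\Psi$ is not null-homotopic.
\end{proof}

The second is the stability of the round sphere, due to Hamilton~\cite{Ha82} and Huisken~\cite{Hu}.
For \eqref{holder} we also need to know that the limit is close to the initial metric.

\begin{lemma}\label{lem:stab}
Let $h_i$ be metrics of volume $|S^m|$ on $S^m$ that converge smoothly to the unit round metric.
For large $i$, the normalized Ricci flow from $h_i$ exists for all time and converges exponentially,
in every $C^k$, to a metric $h_{i,\infty}$ of constant curvature $1$. Moreover
$e^{-\epsilon_i}h_i\le h_{i,\infty}\le e^{\epsilon_i}h_i$ with $\epsilon_i\to0$.
\end{lemma}

\begin{proof}
The flow is $\partial_th=-2Z$, where $Z=E+\frac1m(R-\bar R)h$, $E$ is the traceless Ricci tensor, and
$\bar R=\fint R$. Fix a small $\theta=\theta(m)$. Let $[0,T_i)$ be the maximal interval on which all
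sectional curvatures lie in $(1-\theta,1+\theta)$. On this interval the diameter is bounded by
Myers' theorem, and $|\nabla^kRm|\le C_k$ by (B), independently of $i$ and $t$.

Let $E_j$ be the eigenvalues of $E$, and $K_{jk}$ the sectional curvatures in an eigenframe. Since
$\sum_{j\ne k}E_jE_k=-|E|^2$, the evolution of the Ricci tensor gives
\[
(\partial_t-\Delta)|E|^2=-2|\nabla E|^2+4\sum_{j\ne k}K_{jk}E_jE_k+\frac4m(R-\bar R)|E|^2
\le-2|E|^2 .
\]
Thus $|E|\le\alpha_ie^{-t}$ with $\alpha_i\to0$. Taylor's formula along geodesics gives
$\|\nabla A\|_\infty^2\le C\|A\|_\infty\|\nabla^2A\|_\infty$ for tensors $A$. By induction,
$|\nabla^kE|\le C_k(\alpha_ie^{-t})^{2^{-k}}$. The identity $\frac{m-2}{2m}\nabla R=\operatorname{div}E$
and the diameter bound then yield
\[
|\nabla^kZ|\le C_k(\alpha_ie^{-t})^{2^{-k-1}}\qquad(k\ge0).
\]
Since $|\partial_tRm|\le C(|Z|+|\nabla^2Z|)$, the total change of the metric and of its curvature
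over $[0,T_i)$ tends to $0$ as $i\to\infty$. Hence $T_i=\infty$ for large $i$, and the flow converges
exponentially in every $C^k$. The limit is Einstein with positive curvature operator, so it is round
by (F). Its volume is $|S^m|$, so its curvature is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\epsilon\le\frac1{4(m-1)}$ so small that Proposition~\ref{prop:dist} applies, with
$C\epsilon^{1/2m}\le\frac12$ in \eqref{dist}. We claim that, for all sufficiently small $\delta$, the
normalized flow converges as stated and
\begin{equation}\label{goal}
\Big|\log\frac{d_{g_\infty}(x,y)}{d_g(x,y)}\Big|\le
C\epsilon^{1/2m}\Big(1+\log_+\frac1{d_g(x,y)}\Big)\qquad(x\ne y).
\end{equation}
This gives \eqref{holder} with $\psi=C\epsilon^{1/2m}$. Since $\epsilon$ can be taken arbitrarily
small, the theorem follows. To prove the claim, it suffices to verify it along a subsequence of any
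sequence $(M_i,g_i)$ satisfying \eqref{hyp} with $\delta_i\to0$.

\step{1}{Passage to a limit flow.}
By Proposition~\ref{prop:curv}, the flows $g_i(t)$ exist on $[0,t_\epsilon]$ and satisfy
\eqref{curv}. By (A) and \eqref{dist}, the diameters of $g_i(t_\epsilon)$ are bounded. So by (B) we
may pass to a subsequence and identify each $M_i$ with one closed manifold $N$, in such a way that
$g_i(t)\to h(t)$ smoothly on compact subsets of $N\times(0,t_\epsilon]$.

\step{2}{The limit is the shrinking sphere.}
Let $\Phi_i$ be the maps of Theorem~\ref{thm:map}. If $\Phi_i(x)=\Phi_i(y)$, then
$\cos d_{g_i}(x,y)=1-o(1)$, so $d_{g_i}(x,y)=o(1)$ by (A). By \eqref{dist}, also
$d_{g_i(t_\epsilon)}(x,y)=o(1)$. Lemma~\ref{lem:top}, applied to $(N,h(t_\epsilon))$, shows that
$\Phi_i$ is not null-homotopic for large $i$. Passing to the limit in Lemmas~\ref{lem:upper}
and~\ref{lem:lower}, we obtain
\[
R_{h(t)}\ge R_*(t),\qquad a(t)^{m/2}|S^m|\le|N|_{h(t)}\le|S^m| .
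\]
The function $Q(t)=a(t)^{-m/2}|N|_{h(t)}$ therefore satisfies
\[
Q\ge|S^m|,\qquad \lim_{t\to0}Q=|S^m|,\qquad Q'=-a^{-m/2}\int_N(R-R_*)\le0 .
\]
Hence $Q\equiv|S^m|$ and $R\equiv R_*$. The equation $\partial_tR=\Delta R+2|Rc|^2$ now gives
$|Rc|^2=R^2/m$. So $h(t)/a(t)$ has $Rc=m-1$ and volume $|S^m|$. By Bishop's theorem it is the unit
sphere.

\step{3}{Conclusion.}
Normalized and unnormalized flows differ by rescaling and a change of time. Thus the normalized flow
from $g_i$ passes through
\[
h_i=b_i\,g_i(t_\epsilon),\qquad b_i=\big(|S^m|/|N|_{g_i(t_\epsilon)}\big)^{2/m}\to1/a(t_\epsilon).
\]
By Step 2, Lemma~\ref{lem:stab} applies to the $h_i$. It gives long-time existence and exponential
convergence to a metric $g_{i,\infty}$ of curvature $1$. Since $t_\epsilon\le\epsilon$, it also gives
\[
e^{-C\epsilon}g_i(t_\epsilon)\le g_{i,\infty}\le e^{C\epsilon}g_i(t_\epsilon)
\]
for large $i$. Combining this with \eqref{dist} at $t=t_\epsilon$ proves \eqref{goal}.
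\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GH}]
By Step 2 above, for small $\delta$ the manifold $M$ is diffeomorphic to $S^m$ and $\Phi$ is onto.
By Theorem~\ref{thm:map} and (A), $\Phi$ changes distances by $o(1)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Au} E.~Aubry, \emph{Finiteness of $\pi_1$ and geometric inequalities in almost positive
Ricci curvature}, Ann. Sci. \'Ecole Norm. Sup. (4) 40 (2007), 675--695.

\bibitem{Be} A.~L.~Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{BW} R.~Buzano and S.~Wang, \emph{Perelman's entropy and Gromov--Hausdorff versus dynamical
stability of round spheres}, arXiv:2611.06678.

\bibitem{Ca} G.~Carron, \emph{Geometric inequalities for manifolds with Ricci curvature in the Kato
class}, Ann. Inst. Fourier 69 (2019).

\bibitem{CT} G.~Carron and D.~Tewodrose, \emph{A rigidity result for metric measure spaces with
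Euclidean heat kernel}, arXiv:1912.10759.

\bibitem{CC} J.~Cheeger and T.~H.~Colding, \emph{On the structure of spaces with Ricci curvature
bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel estimates
for functions of the Laplace operator, and the geometry of complete Riemannian manifolds},
J. Differential Geom. 17 (1982).

\bibitem{CY} J.~Cheeger and S.-T.~Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl.
Math. 34 (1981).

\bibitem{Co} T.~H.~Colding, \emph{Shape of manifolds with positive Ricci curvature}, Invent. Math.
124 (1996).

\bibitem{DW} X.~Dai and G.~Wei, \emph{A heat kernel lower bound for integral Ricci curvature},
Michigan Math. J. 52 (2004).

\bibitem{ES} J.~Eells and J.~H.~Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J.
Math. 86 (1964).

\bibitem{Ei} S.~Eilenberg, \emph{Sur les transformations \`a petites tranches}, Fund. Math. 30
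(1938).

\bibitem{Ha82} R.~S.~Hamilton, \emph{Three-manifolds with positive Ricci curvature},
J. Differential Geom. 17 (1982).

\bibitem{Ha95} R.~S.~Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer.
J. Math. 117 (1995).

\bibitem{HN} H.-J.~Hein and A.~Naber, \emph{New logarithmic Sobolev inequalities and an
$\epsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014).

\bibitem{Hu} G.~Huisken, \emph{Ricci deformation of the metric on a Riemannian manifold},
J. Differential Geom. 21 (1985).

\bibitem{JLW} X.~Jiang, M.~Li and Z.~Wang, \emph{On the proof of Bray's conjecture},
arXiv:2608.20215.

\bibitem{Lee} M.-C.~Lee, \emph{Ricci flow under Kato-type curvature lower bound}, arXiv:2304.02914.

\bibitem{LT} M.-C.~Lee and L.-F.~Tam, \emph{Rigidity of Lipschitz map using harmonic map heat flow},
arXiv:2207.11017.

\bibitem{MW} Y.~Ma and B.~Wang, \emph{Ricci curvature integrals, local functionals, and the Ricci
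flow}, arXiv:2109.02449.

\bibitem{Ni04} L.~Ni, \emph{The entropy formula for linear heat equation}, J. Geom. Anal. 14 (2004).

\bibitem{Ni06} L.~Ni, \emph{A note on Perelman's LYH-type inequality}, Comm. Anal. Geom. 14 (2006).

\bibitem{Pe94} G.~Perelman, \emph{Manifolds of positive Ricci curvature with almost maximal volume},
J. Amer. Math. Soc. 7 (1994).

\bibitem{Pe02} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric
applications}, arXiv:math/0211159.

\bibitem{Pet} P.~Petersen, \emph{On eigenvalue pinching in positive Ricci curvature}, Invent. Math.
138 (1999).

\bibitem{PS} P.~Petersen and C.~Sprouse, \emph{Integral curvature bounds, distance estimates and
applications}, J. Differential Geom. 50 (1998), 269--298.

\bibitem{PW} P.~Petersen and G.~Wei, \emph{Relative volume comparison with integral curvature
bounds}, Geom. Funct. Anal. 7 (1997), 1031--1045.

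\bibitem{Shi} W.-X.~Shi, \emph{Deforming the metric on complete Riemannian manifolds},
J. Differential Geom. 30 (1989).

\bibitem{Ta} S.~Tachibana, \emph{A theorem on Riemannian manifolds of positive curvature operator},
Proc. Japan Acad. 50 (1974).

\bibitem{TW} G.~Tian and B.~Wang, \emph{On the structure of almost Einstein manifolds}, J. Amer.
Math. Soc. 28 (2015).

\bibitem{Vi} C.~Villani, \emph{A short proof of the ``concavity of entropy power''}, IEEE Trans.
Inform. Theory 46 (2000).

\bibitem{Wa} B.~Wang, \emph{The local entropy along Ricci flow---Part B: the pseudo-locality
theorems}, arXiv:2010.09981.

\bibitem{ZZ} Q.~S.~Zhang and M.~Zhu, \emph{Li--Yau gradient bounds on compact manifolds under nearly
optimal curvature conditions}, J. Funct. Anal. 275 (2018).

\end{thebibliography}
\end{document}
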